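\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eo}{\mathcal{E}_{\mathrm{op}}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The Kusner--Sullivan conjecture under mirror symmetry]{On the pull-tight of composite knots for O'Hara's energies: The Kusner--Sullivan conjecture under mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
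We prove that round circles are the only critical points of the M\"obius energy that are invariant under reflection in a plane or sphere. We also prove both assertions of the Kusner--Sullivan conjecture within the class of mirror-symmetric curves: for every non-trivial knot $K$, the infimum over symmetric sums of $K$ with its mirror image is additive and is not attained. The proof rests on an exact decomposition of the energy, whose interaction term is a square by reflection positivity. As an application, the analytic symmetric minimizers of O'Hara's energies $\E^\alpha$ converge to a circle as $\alpha\downarrow2$. For prime $K$ we determine the leading singular term of their energy. The conjecture without symmetry remains open.
\end{abstract}

\maketitle

\section{Introduction}

O'Hara \cite{OH91} proposed to select a preferred shape in each knot class by minimizing a self-repulsive energy. For a simple closed curve $\gamma$ in $\R^3$ and $2\le\alpha<3$, his energies are
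\[
\E^\alpha(\gamma)=\iint\Big(\frac1{r^\alpha}-\frac1{d^\alpha}\Big)|\dot\gamma(u)|\,|\dot\gamma(v)|\dd u\dd v ,
\]
where $r=|\gamma(u)-\gamma(v)|$ and $d$ is the distance between the two points along the curve. The functional $\E^2$ is known as the M\"obius energy. It is conformally invariant, and its least value $4$ is taken exactly on round circles \cite{FHW94}.

The regularity of optimal shapes is well understood. Critical points of finite energy, with the length fixed if $\alpha>2$, are smooth by work of Blatt, Reiter and Schikorra \cite{BR13,BRS16}. They are analytic by Blatt and Vorderobermeier \cite{BV19} for $\alpha=2$ and by Vorderobermeier \cite{V19} for $2<\alpha<3$.

The existence theory is less complete. For $\alpha>2$ every knot class contains a minimizer of length one \cite{OH94}. For $\alpha=2$, Freedman, He and Wang \cite{FHW94} found minimizers in prime classes. Let $m(K)$ be the infimum of $\E^2$ in the class $K$. On the basis of numerical experiments, Kusner and Sullivan \cite{KS97} conjectured that the summands of a composite knot pull tight, so that
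\[
m(K_1\#K_2)=m(K_1)+m(K_2)-4
\]
and no composite class contains a minimizer. We are not aware of a published proof of non-attainment for any knot class.

Symmetry has mostly been used to produce critical points. This was done in \cite{KK93,BGRM25} for the M\"obius energy and in \cite{GM18} for $2<\alpha<3$. Cantarella, Ellis, Fu and Mastin \cite{CEFM14} showed that the sum of any knot with its mirror image has a mirror-symmetric critical configuration for ropelength. The closest result in the opposite direction follows from Blatt's analysis of the gradient flow.

\begin{thm}[Blatt \cite{B20}]\label{thm:planar}
Every planar critical point of $\E^2$ is a round circle.
\end{thm}

By a \emph{mirror} we mean a plane or a round sphere, and reflection in a sphere means inversion. Planar curves are fixed pointwise by a reflection. Our first result covers all curves that a reflection maps to themselves. It needs no assumption on the knot type or on the size of the energy.

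\begin{thm}\label{main:rigid}
Let $\gamma$ be a simple closed curve in $\R^3$ that has finite energy and is a critical point of $\E^2$. If $\gamma$ is invariant under reflection in some mirror, then it is a round circle.
\end{thm}

From now on, a \emph{knot} is a regular simple closed $C^{1,1}$ curve in $\R^3\cup\{\infty\}$. We call it \emph{mirror-symmetric} if it is invariant under reflection in a mirror that does not contain it. Such a knot crosses the mirror orthogonally in exactly two points. We close up one of its halves by the circular arc that joins these points on the other side and is orthogonal to the mirror. Let $\Sym(K)$ be the set of mirror-symmetric knots for which one of the closed-up halves has type $K$. Its elements have type $K\#K^*$, where $K^*$ is the reversed mirror image of $K$. If $K$ is the trefoil, they are the symmetric square knots.

\begin{thm}\label{main:KS}
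For every knot class $K$,
\[
\inf_{\Sym(K)}\E^2=2m(K)-4 .
\]
If $K$ is non-trivial, the infimum is not attained. Moreover, if the mirror of $\gamma\in\Sym(K)$ is the unit sphere, the crossing points are antipodal, and the inner half has length $L$, then
\begin{equation}\label{eq:deficit}
\E^2(\gamma)\ge 2m(K)-4+2(L-2)^2 .
\end{equation}
\end{thm}

Every element of $\Sym(K)$ can be put in this position by a M\"obius transformation. Thus \eqref{eq:deficit} shows that all symmetric minimizing sequences pull tight, at a rate independent of $K$.

This estimate also describes how the analytic critical points of \cite{V19} can degenerate as $\alpha\downarrow2$. Let $s_\alpha(K)$ be the infimum of $\E^\alpha$ over the knots in $\Sym(K)$ that have length one and a planar mirror.

\begin{thm}\label{main:alpha}
Let $K$ be non-trivial and $2<\alpha<3$. Then $s_\alpha(K)$ is attained, and each minimizer $\gamma_\alpha$ is an analytic critical point of $\E^\alpha$ among all curves of length one. As $\alpha\downarrow2$, the curves $\gamma_\alpha$ converge uniformly to a round circle, up to isometries and parametrization, while their bending energies tend to infinity. If $K$ is prime, then
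\begin{equation}\label{eq:expansion}
s_\alpha(K)=2m(K)-4+\big(m(K)-4+o(1)\big)\,(\alpha-2)\log\frac1{\alpha-2}.
\end{equation}
\end{thm}

These results fall short of the full Kusner--Sullivan conjecture: they do not exclude a minimizer of type $K\#K^*$ without mirror symmetry. Remark~\ref{rem:limit} shows where the symmetry is needed.

The main tool is reflection positivity. The notion goes back to Osterwalder and Schrader \cite{OS73}, and Frank and Lieb \cite{FL10} combined its version for Riesz kernels with conformal invariance to study the Hardy--Littlewood--Sobolev inequality. The two halves of a knot have infinite mutual Riesz energy, so we apply positivity to the \emph{difference} between one half and a straight ray. The point is that the remaining terms of O'Hara's renormalized integral add up exactly to the energies of the two closed-up halves.

\subsubsection*{\textbf{Outline.}}
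Section~\ref{sec:prelim} collects basic facts and gives a normal form for symmetric knots. In Section~\ref{sec:decomp} we decompose the energy along an explicit isotopy that pulls the halves apart. The interaction term is estimated in Section~\ref{sec:F}, and Section~\ref{sec:var} relates its derivative to the first variation. Theorems~\ref{main:rigid} and~\ref{main:KS} are proved in Section~\ref{sec:main}, and Theorem~\ref{main:alpha} in Section~\ref{sec:alpha}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The M\"obius energy}
Curves are parametrized by arc length unless stated otherwise, and we write
\[
M(u,v)=r^{-2}-d^{-2}\ge0 .
\]
A knot through $\infty$ is regarded as an open curve $\gamma\colon\R\to\R^3$. For it we put $d=|u-v|$ and $\Eo(\gamma)=\iint_{\R^2}M$. We use the following known facts.

\begin{enumerate}
\item With the convention $\E^2=\Eo+4$ for knots through $\infty$, the energy $\E^2$ is invariant under all M\"obius transformations \cite[Theor.~2.1]{FHW94}.
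\item Closed and open curves of finite energy satisfy $d\le Cr$, where $C$ depends only on an upper bound for the energy \cite{OH91,FHW94}.
\item Critical points of finite energy are smooth \cite{BRS16}. In particular, the minimizers in prime classes from \cite[Theor.~4.3]{FHW94} are smooth. For non-trivial $K$ one has $m(K)>4$ \cite{FHW94}.
\item In a $C^2$-neighbourhood of a smooth knot in $\R^3$, the first and second variations of $\E^2$ are bounded with respect to the $C^2$-norm. Stronger bounds are proved in \cite{IN15}.
\end{enumerate}

Let $I$ be the parameter interval of length $d$ between $u$ and $v$. We write $\bar f$, $\Var f$ and $\Cov(f,g)$ for the mean, variance and covariance with respect to normalized Lebesgue measure on $I$. Then
\begin{equation}\label{eq:var}
\Var\dot\gamma=1-\frac{r^2}{d^2}=r^2M .
\end{equation}
Hence $M$ is bounded for every knot in $\R^3$. By mollification and dominated convergence, $m(K)$ is the same for smooth and for $C^{1,1}$ knots. Since $\Var\dot\gamma\le d\int_I|\ddot\gamma|^2$, fact (2) also gives
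\begin{equation}\label{eq:small}
\iint_{d\le s}M\le Cs\int|\ddot\gamma|^2\qquad(s>0),
\end{equation}
with $C$ depending only on a bound for $\E^2(\gamma)$.

\subsection{A normal form for mirror-symmetric knots}
Let $\theta(x_1,x_2,x_3)=(x_1,x_2,-x_3)$, and let $\ell(u)=ue_3$ for $u\ge0$.

\begin{lem}\label{lem:normal}
A mirror-symmetric knot meets its mirror in exactly two points, and it does so orthogonally. Suppose that a M\"obius transformation has moved the mirror to $\{x_3=0\}$ and these points to $0$ and $\infty$. Then the knot has the form
\[
\gamma(u)=a(u),\qquad\gamma(-u)=\theta a(u)\qquad(u\ge0),
\]
and there are constants $c,A>0$ such that the height $z=\langle a,e_3\rangle$ and the arc $a$ satisfy
\begin{equation}\label{eq:normal}
cu\le z(u)\le u,\qquad |a(u)-\ell(u)|\le A\min\{u^2,1\}.
\end{equation}
\end{lem}

\begin{proof}
The reflection exchanges the two sides of the mirror, so by connectedness the knot meets the mirror. The reflection therefore induces a non-trivial involution of a circle with a fixed point. Such an involution reverses orientation and has exactly two fixed points. The tangent is reversed at each of them, so it is normal to the mirror.

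Let $a$ be the upper half. The bound $z(u)\ge cu$ follows from $2z(u)=|\gamma(u)-\gamma(-u)|$ and fact (2). The second estimate holds for bounded $u$ because $\dot a(0)=e_3$ and $\dot a$ is locally Lipschitz.

For large $u$ we invert in the unit sphere. Near $0$ the inverted knot is a graph $\zeta\mapsto(f(\zeta),\zeta)$, with $f$ taking values in $\R^2$, $f=O(\zeta^2)$ and $f'=O(|\zeta|)$. Hence the ends of $\gamma$ are parametrized by
\begin{equation}\label{eq:ends}
w\mapsto\frac{w}{1+|q(w)|^2}\,\big(q(w),1\big),\qquad q(w)=wf(1/w).
\end{equation}
Here $q=O(|w|^{-1})$ and $q'=O(w^{-2})$. So this parametrization equals $we_3+O(1)$ and has speed $1+O(w^{-2})$. It follows that $u=w+O(1)$, which proves \eqref{eq:normal}.
\end{proof}

\subsection{Reflection positivity}
For $t\ge0$ and $x,y$ in the open upper half-space, set
\[
k_t(x,y)=\frac1{|x-\theta y+te_3|^2},\qquad
\varphi_\omega(x)=e^{-|\omega|x_3+i(\omega_1x_1+\omega_2x_2)}\quad(\omega\in\R^3).
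\]
Then
\begin{equation}\label{eq:RP}
k_t(x,y)=\frac1{4\pi}\int_{\R^3}e^{-t|\omega|}\,\varphi_\omega(x)\overline{\varphi_\omega(y)}\,\frac{\mathrm d\omega}{|\omega|}.
\end{equation}
Indeed, let $h=x_3+y_3+t$ and let $b$ be the horizontal distance between $x$ and $y$. In polar coordinates the right-hand side equals $b^{-1}\int_0^\infty e^{-hk}\sin(bk)\dd k=(h^2+b^2)^{-1}$. The case $b=0$ follows by continuity.

\section{Decomposition of the M\"obius energy}\label{sec:decomp}

Let $\gamma\in\Sym(K)$ be in the normal form of Lemma~\ref{lem:normal}. Its closed-up upper half $\hat\gamma$ consists of $a$ and the ray $\theta\ell$. It is a knot of type $K$ or its mirror image, so
\begin{equation}\label{eq:half}
\E^2(\hat\gamma)\ge m(K).
\end{equation}
For $t\ge0$ let $\gamma_t$ consist of the arcs $a+\frac t2e_3$ and $\theta a-\frac t2e_3$, joined by the vertical segment of length $t$. The tangents match at all junctions, including $\infty$. The closed-up upper half of $\gamma_t$ is a translate of $\hat\gamma$. Thus $\gamma_t\in\Sym(K)$, and $\gamma_0=\gamma$.

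Define the interaction term
\begin{equation}\label{eq:defF}
\begin{split}
F(t)=\int_0^\infty\!\!\int_0^\infty\Big[&k_t\big(a(u),a(v)\big)-k_t\big(a(u),\ell(v)\big)\\
&-k_t\big(\ell(u),a(v)\big)+k_t\big(\ell(u),\ell(v)\big)\Big]\dd u\dd v .
\end{split}
\end{equation}

\begin{thm}\label{thm:decomp}
For every $t\ge0$ the integral \eqref{eq:defF} converges absolutely, and
\[
\E^2(\gamma_t)=2\E^2(\hat\gamma)-4+2F(t).
\]
\end{thm}

\begin{proof}
Let $S$ be the integral of $M$ over all pairs of points on $a$. For $u,v>0$ put
\[
R(u,v)=\frac1{|a(u)+ve_3|^2}-\frac1{(u+v)^2},\qquad
D_t(u,v)=k_t\big(a(u),a(v)\big)-\frac1{(u+v+t)^2}.
\]
These are values of the energy integrands of $\hat\gamma$ and $\gamma_t$, respectively. They are therefore non-negative and integrable. Pairs of points on the same straight piece contribute nothing to the energy. Sorting the other pairs by the pieces they lie on gives
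\begin{align*}
\Eo(\hat\gamma)&=S+2\int_0^\infty\!\!\int_0^\infty R\dd v\dd u,\\
\Eo(\gamma_t)&=2S+4\int_0^\infty\!\!\int_0^tR\dd v\dd u+2\int_0^\infty\!\!\int_0^\infty D_t\dd v\dd u .
\end{align*}
Since $k_t(\ell(u),\ell(v))=(u+v+t)^{-2}$, the integrand in \eqref{eq:defF} equals
\[
D_t(u,v)-R(u,v+t)-R(v,u+t).
\]
It is thus integrable, and
\begin{equation}\label{eq:FDR}
F(t)=\int_0^\infty\!\!\int_0^\infty D_t\dd v\dd u-2\int_0^\infty\!\!\int_t^\infty R\dd v\dd u .
\end{equation}
Hence $\Eo(\gamma_t)=2\Eo(\hat\gamma)+2F(t)$, and fact (1) completes the proof.
\end{proof}

\section{Estimates for the interaction term}\label{sec:F}

Set
\[
\xi(\omega)=\int_0^\infty\big[\varphi_\omega(a(u))-\varphi_\omega(\ell(u))\big]\dd u\qquad(\omega\ne0).
\]

\begin{thm}\label{thm:F}
The function $F$ belongs to $C^1([0,\infty))$ and satisfies
\begin{equation}\label{eq:Fxi}
F(t)=\frac1{4\pi}\int_{\R^3}e^{-t|\omega|}\,|\xi(\omega)|^2\,\frac{\mathrm d\omega}{|\omega|}.
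\end{equation}
Unless $a=\ell$, we have $F(t)>0$ and $F'(t)<0$ for all $t\ge0$.
\end{thm}

\begin{proof}
By \eqref{eq:normal}, the segment from $a(u)$ to $\ell(u)$ stays at height at least $cu$. Since $|\nabla\varphi_\omega(x)|\le2|\omega|e^{-|\omega|x_3}$, we obtain
\begin{align*}
\int_0^\infty\big|\varphi_\omega(a(u))-\varphi_\omega(\ell(u))\big|\dd u
&\le2A|\omega|\int_0^\infty\min\{u^2,1\}e^{-c|\omega|u}\dd u\\
&\le C\min\{1,|\omega|^{-2}\}.
\end{align*}
The square of this bound is integrable on $\R^3$ against both $\mathrm d\omega/|\omega|$ and $\mathrm d\omega$. We may therefore insert \eqref{eq:RP} into \eqref{eq:defF} and use Fubini's theorem, which gives \eqref{eq:Fxi}. We may also differentiate under the integral, up to and including $t=0$:
\[
F'(t)=-\frac1{4\pi}\int_{\R^3}e^{-t|\omega|}|\xi(\omega)|^2\dd\omega .
\]
The function $\xi$ is continuous away from $0$, and
\[
\xi(e_3)=\int_0^\infty\big(e^{-z(u)}-e^{-u}\big)\dd u .
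\]
This is positive unless $z(u)=u$ for all $u$, that is, unless $a=\ell$.
\end{proof}

\begin{lem}\label{lem:length}
Let $\tau>0$, and let $L_\tau$ be the length of the image of $a$ under the inversion
\[
T_\tau(x)=-\tau e_3+2\tau\frac{x+\tau e_3}{|x+\tau e_3|^2}.
\]
Then $F(0)\ge(L_\tau-2)^2$.
\end{lem}

\begin{proof}
The conformal factor of $T_\tau$ is $2\tau k_0(x,\tau e_3)$, and $T_\tau\circ\ell$ has length $2$. By \eqref{eq:RP} and the Cauchy--Schwarz inequality,
\[
|L_\tau-2|=\Big|\frac{2\tau}{4\pi}\int_{\R^3}\xi(\omega)e^{-\tau|\omega|}\frac{\mathrm d\omega}{|\omega|}\Big|
\le2\tau\,F(0)^{1/2}k_0(\tau e_3,\tau e_3)^{1/2}=F(0)^{1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:decay}
If $\sup|a-\ell|\le A$ and $t\ge4A$, then $F(t)\le CA^2t^{-2}$ with an absolute constant $C$.
\end{lem}

\begin{proof}
The integrand in \eqref{eq:defF} is a mixed second difference of $k_t$. If $x$ lies between $a(u)$ and $\ell(u)$, and $y$ lies between $a(v)$ and $\ell(v)$, then $|x-\theta y+te_3|\ge\frac12(u+v+t)$. So the integrand is bounded by $CA^2(u+v+t)^{-4}$.
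\end{proof}

\section{The first variation along the pull-tight isotopy}\label{sec:var}

The family $\gamma_t$ is not a smooth variation of $\gamma$, so we have to check that criticality applies to it.

\begin{thm}\label{thm:crit}
If $\gamma$ is the normal form of a mirror-symmetric critical point of $\E^2$, then $F'(0)=0$.
\end{thm}

\begin{proof}
By fact (3), $\gamma$ is smooth. We now write $z=\langle\gamma,e_3\rangle$ on all of $\R$, and $\rho=|u|+|v|$. Constants may depend on $\gamma$. Since $\dot z$ attains its maximum $1$ at $0$,
\begin{equation}\label{eq:z}
|\ddot z(u)|\le C|u|\quad(|u|\le2),\qquad 0\le1-\dot z(u)\le C\min\{u^2,1\}\quad(u\in\R).
\end{equation}
If $I$ meets $[-1,1]$, then $M\le C\min\{1,d^{-2}\}$ by \eqref{eq:var} and fact (2). In particular, $V(u)=\int_\R M(u,v)\dd v$ is continuous near $0$.

\smallskip
\emph{Step 1: A formula for $F'(0)$.}
We have
\[
\partial_tD_t(u,v)=-2\Big[\frac{z(u)+z(v)+t}{|a(u)-\theta a(v)+te_3|^4}-\frac1{(\rho+t)^3}\Big].
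\]
For $\rho\le1$, the horizontal part of $a(u)-\theta a(v)$ is $O(\rho^2)$, and its vertical part is $\rho+O(\rho^3)$. Together with \eqref{eq:normal}, this gives $|\partial_tD_t|\le C\min\{\rho^{-1},\rho^{-3}\}$ for $0\le t\le1$. This bound is integrable on the plane. Also $R(u,t)\le C\min\{1,u^{-2}\}$ for these $t$. So we may differentiate \eqref{eq:FDR} at $t=0$. Since $V(0)=2\int_0^\infty R(u,0)\dd u$, we find
\begin{equation}\label{eq:Fprime}
2F'(0)=2V(0)-4\int_0^\infty\!\!\int_0^\infty\Big[\frac{z(u)+z(v)}{|a(u)-\theta a(v)|^4}-\frac1{(u+v)^3}\Big]\dd u\dd v .
\end{equation}

\emph{Step 2: Vertical variations.}
Let $\phi\in C_c^\infty(\R)$ and $\psi=\dot\phi$. For small $s$, the curves $\gamma+s\phi e_3$ correspond to a smooth variation of the original closed curve. By fact (1), the derivative of $\Eo(\gamma+s\phi e_3)$ at $s=0$ vanishes.

We may differentiate under the integral. Indeed, the integrand extends smoothly across the diagonal. For large $d$, its $s$-derivative is $O(d^{-2})$ if $u$ or $v$ lies in the support of $\phi$. It is $O(d^{-3})$ for the other intervals $I$ that meet the support, and zero otherwise.

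At $s=0$ the speed has derivative $\dot z\psi$, the intrinsic distance has derivative $d\,\overline{\dot z\psi}$, and $r^2$ has derivative $2d^2\,\bar{\dot z}\,\bar\psi$. So the derivative of the energy is
\[
\Lambda(\psi)=2\int_\R\dot z\,\psi\,V\dd u+\iint_{\R^2}J_\psi\dd u\dd v ,
\]
where
\begin{equation}\label{eq:J}
J_\psi=-\frac{2d^2}{r^4}\,\bar{\dot z}\,\bar\psi+\frac2{d^2}\,\overline{\dot z\psi}
=-2M\Big(1+\frac{d^2}{r^2}\Big)\bar{\dot z}\,\bar\psi+\frac2{d^2}\Cov(\dot z,\psi).
\end{equation}
By \eqref{eq:var}, $|\Cov(\dot z,\psi)|\le d\,M^{1/2}(\Var\psi)^{1/2}$. Thus $\Lambda(\psi)$ is defined by absolutely convergent integrals for \emph{every} $\psi\in C_c^\infty(\R)$, and
\begin{equation}\label{eq:Lambda}
|\Lambda(\psi)|\le C\,\Eo(\gamma)\|\psi\|_\infty+2\,\Eo(\gamma)^{1/2}\Big(\iint\frac{\Var\psi}{d^2}\Big)^{1/2}.
\end{equation}
The last integral is finite, since $\Var\psi\le C_\psi\min\{d^2,d^{-1}\}$ and only intervals meeting the support of $\psi$ contribute. We have shown that $\Lambda(\psi)=0$ whenever $\int\psi=0$.

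Fix $\psi\ge0$ with support in $[-1,1]$ and integral one, and let $\psi_\varepsilon=\varepsilon^{-1}\psi(\cdot/\varepsilon)$. By linearity, $\Lambda(\psi_\varepsilon)$ does not depend on $\varepsilon$. By \eqref{eq:Lambda} and scaling, it is $O(1/\varepsilon)$ as $\varepsilon\to\infty$. Hence
\begin{equation}\label{eq:zero}
\Lambda(\psi_\varepsilon)=0\qquad\text{for all }\varepsilon>0 .
\end{equation}

\emph{Step 3: The limit $\varepsilon\downarrow0$.}
The first term of $\Lambda(\psi_\varepsilon)$ tends to $2V(0)$. In the second term, only intervals $I$ that meet $[-\varepsilon,\varepsilon]$ contribute.

The pairs with $d\le\varepsilon$ form a set of area $O(\varepsilon^2)$. On this set \eqref{eq:z} gives $|\Cov(\dot z,\psi_\varepsilon)|\le C(\varepsilon d)(d\varepsilon^{-2})$, so $|J_{\psi_\varepsilon}|\le C/\varepsilon$. Their contribution tends to zero.

If $d>\varepsilon$, then $d\le\rho\le3d$ and $0\le\overline{\psi_\varepsilon}\le1/d$. By \eqref{eq:z},
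\[
|\Cov(\dot z,\psi_\varepsilon)|\le d^{-1}\operatorname{osc}_I\dot z\le Cd^{-1}\min\{\rho^2,1\}.
\]
The second expression in \eqref{eq:J} now yields $|J_{\psi_\varepsilon}|\le C\min\{\rho^{-1},\rho^{-3}\}$, so dominated convergence applies. The pointwise limit is zero if $uv>0$. If $v<0<u$, both $\overline{\psi_\varepsilon}$ and $\overline{\dot z\psi_\varepsilon}$ tend to $1/d$, and therefore
\[
J_{\psi_\varepsilon}\to-2\Big[\frac{z(u)-z(v)}{r^4}-\frac1{d^3}\Big].
\]
The quadrant $u<0<v$ contributes the same amount. Since $z$ is odd, $\Lambda(\psi_\varepsilon)$ tends to the right-hand side of \eqref{eq:Fprime}. By \eqref{eq:zero}, $F'(0)=0$.
\end{proof}

\section{Proof of the main theorems by reflection positivity}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main:rigid}]
If $\gamma$ lies in the mirror, a M\"obius transformation makes it planar, and Theorem~\ref{thm:planar} applies. Otherwise $\gamma$ is a smooth mirror-symmetric knot, and we pass to its normal form. Theorem~\ref{thm:crit} gives $F'(0)=0$, so $a=\ell$ by Theorem~\ref{thm:F}. The normal form is a straight line, and the original curve is a circle.
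\end{proof}

For the upper bounds we join two inverted knots, as in \cite{KS97}, and keep track of the errors.

\begin{lem}\label{lem:test}
Let $\eta\subset\R^3$ be a smooth knot of non-trivial type $K$. For all large $t$ there is $\sigma_t\in\Sym(K)$ of length one with a planar mirror such that
\[
\int|\ddot\sigma_t|^2\le Ct,\qquad \E^2(\sigma_t)\le2\E^2(\eta)-4+Ct^{-1},
\]
where $C$ depends only on $\eta$. If $\eta$ is critical, the error $Ct^{-1}$ can be replaced by $Ct^{-2}$.
\end{lem}

\begin{proof}
Choose an osculating circle of $\eta$ and a point of that circle which is not on $\eta$, and send this point to $\infty$. After a rigid motion, $\eta$ is near the origin a graph $(f(\zeta),\zeta)$ with $f=O(|\zeta|^3)$. Let $\chi$ be smooth, equal to $0$ on $[-1,1]$ and equal to $1$ outside $[-2,2]$. Replace $f$ by $f_t(\zeta)=\chi(t\zeta)f(\zeta)$. For large $t$ the new knot $\eta_t$ is isotopic to $\eta$, and $\|\eta_t-\eta\|_{C^2}\le C/t$. By fact (4), its energy is $\E^2(\eta)+O(t^{-1})$, and it is $\E^2(\eta)+O(t^{-2})$ if $\eta$ is critical.

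Let $c_t$ be the inversion of $\eta_t$ in the unit sphere. We have $|f_t^{(j)}(\zeta)|\le C|\zeta|^{3-j}$ for $j\le2$, uniformly in $t$. Hence the parametrization \eqref{eq:ends} of the ends of $c_t$ differs from $we_3$ by a function whose $j$-th derivative is $O(|w|^{-1-j})$ for $j\le2$. This function vanishes for $|w|\ge t$. The rest of $c_t$ is a fixed bounded arc. In particular, the bending energy of $c_t$ is bounded independently of $t$.

Let $a$ be the part of $c_t+te_3$ that starts at the origin and runs to the upper end. For large $t$ it lies in the open upper half-space, apart from its initial point. It satisfies $\sup|a-\ell|\le A$ with $A$ independent of $t$, and closing it up by $\theta\ell$ gives $c_t+te_3$. Form the curve $\gamma_t$ from $a$ as in Section~\ref{sec:decomp}. Theorem~\ref{thm:decomp} and Lemma~\ref{lem:decay} yield
\[
\E^2(\gamma_t)\le2\E^2(\eta_t)-4+Ct^{-2}.
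\]

The curve $\gamma_t$ stays within distance $A$ of the vertical axis and agrees with it outside the ball of radius $3t$. Invert it in the sphere of radius $t$ about $p=te_1$. The image is closed, has the same planar mirror, and has length comparable to $t$. If $\kappa$ is the curvature of $\gamma_t$ at $x$, the curvature at the image of $x$ is at most
\[
t^{-2}\big(|x-p|^2\kappa+2|(x-p)^\perp|\big)\le C\kappa+Ct^{-1},
\]
where $\perp$ denotes the component normal to $\gamma_t$. The conformal factor is bounded along $\gamma_t$, so the image has bounded bending energy. Scaling it to length one gives $\sigma_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:KS}]
Theorems~\ref{thm:decomp} and~\ref{thm:F}, together with \eqref{eq:half}, give
\[
\E^2(\gamma)\ge2m(K)-4+2F(0)\ge2m(K)-4\qquad\text{for all }\gamma\in\Sym(K).
\]
If $K$ is trivial, a circle gives equality. If $K$ is non-trivial, then $a\ne\ell$, so $F(0)>0$ and the inequality is strict. In this case Lemma~\ref{lem:test}, applied to knots $\eta$ with energy close to $m(K)$, shows that the infimum is $2m(K)-4$.

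Now let $\gamma$ be in the position required for \eqref{eq:deficit}. Pass to the normal form so that the unit ball becomes the upper half-space. The line through the crossing points becomes the vertical axis, so $\infty$ is sent to a point $-\tau e_3$ with $\tau>0$. The map $T_\tau$ sends this point back to $\infty$, and it sends the plane $\{x_3=0\}$ to a sphere of radius one. The composition of the two maps is therefore a Euclidean isometry. Hence $L=L_\tau$, and Lemma~\ref{lem:length} gives \eqref{eq:deficit}.
\end{proof}

\begin{rem}\label{rem:limit}
Suppose that a knot crosses a mirror orthogonally in exactly two points, but has two different halves. The computation in Section~\ref{sec:decomp} still applies. However, $|\xi|^2$ in \eqref{eq:Fxi} is replaced by $\operatorname{Re}(\xi_1\overline{\xi_2})$, where $\xi_1$ and $\xi_2$ belong to the two halves, and this expression has no sign. Moreover, a general composite curve need not be split by a round sphere. Our argument overcomes neither obstacle.
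\end{rem}

\section{Pull-tight of analytic critical points as $\alpha\downarrow2$}\label{sec:alpha}

\begin{lem}\label{lem:circle}
Let $\gamma_j\in\Sym(K)$ have length one and planar mirrors, and assume that
\[
\varepsilon_j=\E^2(\gamma_j)-2m(K)+4\to0 .
\]
Then, up to isometries and parametrization, $\gamma_j$ converges uniformly to a round circle. If $\rho_j\downarrow0$ and $\sqrt{\varepsilon_j}/\rho_j\to0$, the integrands $M_j$ of $\gamma_j$ satisfy
\[
\iint_{d>\rho_j}M_j\to4,\qquad\iint_{d\le\rho_j}M_j\to2m(K)-8 .
\]
\end{lem}

\begin{proof}
Apply a similarity so that the mirror is $\{x_3=0\}$ and the crossing points are $\pm e_1$. The involution $T_1$ fixes $\pm e_1$ and maps the upper half-space onto the unit ball. Let $b_j$ be the image of the upper half, parametrized by arc length from $-e_1$ to $e_1$, and let $L_j$ be its length. By \eqref{eq:deficit},
\[
\int_0^{L_j}|\dot b_j-e_1|^2=2(L_j-2)\le\sqrt{2\varepsilon_j}.
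\]
So $b_j$ converges to the diameter, uniformly and with $L^2$-convergence of the tangents. The map $T_1$ is smooth near this diameter and sends it to a semicircle. The rescaled knots therefore converge to a unit circle, and their lengths tend to $2\pi$. This proves the first claim.

The unit tangent of $T_1\circ b_j$ is $Q(b_j)e_1+Q(b_j)(\dot b_j-e_1)$, where $Q$ is the orthogonal part of $DT_1$. The first summand is uniformly Lipschitz and is vertical at both ends. We extend by symmetry and return to length one. This gives $\dot\gamma_j=f_j+g_j$, with $f_j$ uniformly Lipschitz and $\|g_j\|_{L^2}^2\le C\sqrt{\varepsilon_j}$. Hence
\[
\Var\dot\gamma_j\le Cd^2+\frac2d\int_I|g_j|^2 .
\]
Fix a small $d_0>0$. For $\rho_j<d\le d_0$ and large $j$, the right-hand side is at most $\frac12$. Then \eqref{eq:var} gives $M_j\le2d^{-2}\Var\dot\gamma_j$, and integration yields
\[
\iint_{\rho_j<d\le d_0}M_j\le Cd_0+C\sqrt{\varepsilon_j}/\rho_j .
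\]
On $\{d>d_0\}$ the functions $M_j$ converge uniformly to the integrand of the circle. Letting $j\to\infty$ and then $d_0\downarrow0$ proves the first limit. The second follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:alpha}]
\emph{Existence and analyticity.}
We argue by symmetric criticality, as in \cite{GM18}. Consider embedded arc-length parametrized curves $\gamma\in H^{(\alpha+1)/2}(\R/\Z,\R^3)$ with $\gamma(-u)=\theta\gamma(u)$ and with a closed-up half of type $K$. A bound on $\E^\alpha$ gives a uniform bi-Lipschitz estimate and, up to translations, a bound in $H^{(\alpha+1)/2}$ \cite{B12,GM18}. This space embeds compactly into $C^1$. So a subsequence of a minimizing sequence converges in $C^1$ to an embedded curve of the same symmetric type. By Fatou's lemma the limit is a minimizer.

Let $\Ell$ denote the length. The scale-invariant functional $\Ell^{\alpha-2}\E^\alpha$ is continuously differentiable on regular embedded curves in $H^{(\alpha+1)/2}$ \cite{BR13}. It is invariant under the linear involution $h\mapsto\theta h(-\,\cdot)$. At a symmetric minimizer, its differential vanishes on the $(+1)$-eigenspace by minimality and on the $(-1)$-eigenspace by invariance. Thus every minimizer is a critical point of $\E^\alpha+\lambda\Ell$ for some $\lambda$, and it is analytic by \cite{V19}. In particular it lies in $\Sym(K)$, and its energy is $s_\alpha(K)$.

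\smallskip
\emph{Convergence.}
Put $\delta=\alpha-2$ and $m=m(K)$. From $r^{-\alpha}-d^{-\alpha}=\alpha\int_r^ds^{-\alpha-1}\dd s$ we get
\begin{equation}\label{eq:compare}
d^{-\delta}M\le r^{-\alpha}-d^{-\alpha}\le\tfrac\alpha2\,r^{-\delta}M .
\end{equation}
For knots of length one this shows that $\E^2\le\E^\alpha$, and that $\E^\alpha\to\E^2$ on each fixed knot. By Theorem~\ref{main:KS} and Lemma~\ref{lem:test}, both $s_\alpha(K)$ and $\E^2(\gamma_\alpha)$ tend to $2m-4$. Lemma~\ref{lem:circle} gives the convergence to a circle. It also gives $\iint_{d\le\rho}M\to2m-8>0$ for suitable $\rho=\rho(\alpha)\to0$. By \eqref{eq:small}, $\int|\ddot\gamma_\alpha|^2\to\infty$.

\smallskip
\emph{The upper bound in \eqref{eq:expansion}.}
Let $K$ be prime. Apply Lemma~\ref{lem:test} to a smooth minimizer $\eta$, with $t=\delta^{-1/2}$. Then $\E^2(\sigma_t)\le2m-4+C\delta$. By \eqref{eq:small}, the integrand of $\sigma_t$ satisfies $\iint_{td\le2^{-k}}M\le C2^{-k}$. For $\delta\le\frac12$ it follows that
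\[
\iint_{td\le1}\big((td)^{-\delta}-1\big)M\le C\sum_{k\ge0}\big(2^{(k+1)\delta}-1\big)2^{-k}\le C\delta .
\]
Let $\rho=1/\log(1/\delta)$. By \eqref{eq:compare} and fact (2),
\[
\E^\alpha(\sigma_t)\le(1+C\delta)\Big[t^\delta\Big(\iint_{d\le\rho}M+C\delta\Big)+\rho^{-\delta}\iint_{d>\rho}M\Big].
\]
We have $t^\delta=1+(\frac12+o(1))\,\delta\log\frac1\delta$ and $\rho^{-\delta}=1+o(\delta\log\frac1\delta)$. The two integrals add up to $\E^2(\sigma_t)$, and the first tends to $2m-8$ by Lemma~\ref{lem:circle}. Hence
\[
s_\alpha(K)\le2m-4+\big(m-4+o(1)\big)\,\delta\log\tfrac1\delta .
\]

\emph{The lower bound in \eqref{eq:expansion}.}
The upper bound implies $\E^2(\gamma_\alpha)\le2m-4+C\delta\log\frac1\delta$. So Lemma~\ref{lem:circle} applies to $\gamma_\alpha$ with $\rho=\delta^{1/2}\log\frac1\delta$. By \eqref{eq:compare} and Theorem~\ref{main:KS},
\begin{align*}
s_\alpha(K)&\ge\E^2(\gamma_\alpha)+(\rho^{-\delta}-1)\iint_{d\le\rho}M\\
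&\ge2m-4+\big(\tfrac12+o(1)\big)\,\delta\log\tfrac1\delta\,\big(2m-8+o(1)\big).
\end{align*}
This proves \eqref{eq:expansion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B12} S.~Blatt, \emph{Boundedness and regularizing effects of O'Hara's knot energies}, J. Knot Theory Ramifications \textbf{21} (2012).

\bibitem{B20} S.~Blatt, \emph{The gradient flow of the M\"obius energy: $\varepsilon$-regularity and consequences}, Anal. PDE \textbf{13} (2020).

\bibitem{BGRM25} S.~Blatt, A.~Gilsbach, P.~Reiter and H.~von der Mosel, \emph{Stability of knot equivalence at low regularity, and symmetric critical knots for the M\"obius energy}, arXiv:2512.02998.

\bibitem{BR13} S.~Blatt and P.~Reiter, \emph{Stationary points of O'Hara's knot energies}, Manuscripta Math. \textbf{140} (2013).

\bibitem{BRS16} S.~Blatt, P.~Reiter and A.~Schikorra, \emph{Harmonic analysis meets critical knots. Critical points of the M\"obius energy are smooth}, Trans. Amer. Math. Soc. \textbf{368} (2016).

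\bibitem{BV19} S.~Blatt and N.~Vorderobermeier, \emph{On the analyticity of critical points of the M\"obius energy}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{CEFM14} J.~Cantarella, J.~Ellis, J.~H.~G.~Fu and M.~Mastin, \emph{Symmetric criticality for tight knots}, J. Knot Theory Ramifications \textbf{23} (2014).

\bibitem{FL10} R.~L.~Frank and E.~H.~Lieb, \emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial Differential Equations \textbf{39} (2010).

\bibitem{FHW94} M.~H.~Freedman, Z.-X.~He and Z.~Wang, \emph{M\"obius energy of knots and unknots}, Ann. of Math. (2) \textbf{139} (1994), 1--50.

\bibitem{GM18} A.~Gilsbach and H.~von der Mosel, \emph{Symmetric critical knots for O'Hara's energies}, Topology Appl. \textbf{242} (2018).

\bibitem{IN15} A.~Ishizeki and T.~Nagasawa, \emph{A decomposition theorem of the M\"obius energy II: variational formulae and estimates}, Math. Ann. \textbf{363} (2015).

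\bibitem{KK93} D.~Kim and R.~Kusner, \emph{Torus knots extremizing the M\"obius energy}, Experiment. Math. \textbf{2} (1993), 1--9.

\bibitem{KS97} R.~B.~Kusner and J.~M.~Sullivan, \emph{M\"obius energies for knots and links, surfaces and submanifolds}, in: Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. \textbf{2.1}, 1997.

\bibitem{OH91} J.~O'Hara, \emph{Energy of a knot}, Topology \textbf{30} (1991), 241--247.

\bibitem{OH94} J.~O'Hara, \emph{Energy functionals of knots II}, Topology Appl. \textbf{56} (1994), 45--61.

\bibitem{OS73} K.~Osterwalder and R.~Schrader, \emph{Axioms for Euclidean Green's functions}, Comm. Math. Phys. \textbf{31} (1973).

\bibitem{V19} N.~Vorderobermeier, \emph{On the regularity of critical points for O'Hara's knot energies: From smoothness to analyticity}, arXiv preprint, 2019.

\end{thebibliography}

\end{document}
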